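# An elementary proof of the finiteness criteria for the PGF and Gorenstein dimensions of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Stergiopoulou's characterization of the groups of finite projectively coresolved Gorenstein flat (PGF) dimension. The difficult input to the known proof is the theorem of Šaroch and Šťovíček that PGF modules are Gorenstein projective. We prove that theorem by one computation with a finite matrix and one gluing argument. The rest is a single cycle of implications. Only basic homological algebra and transfinite induction are assumed.

## 1. Introduction

Rings are unital and nonzero. Modules are left modules unless stated otherwise.

Let $P$ be an acyclic complex of projective modules over a ring $A$. Its cycle modules are called

- *Gorenstein projective* (GP) if $\operatorname{Hom}_A(P,Q)$ is acyclic for every projective module $Q$;
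- *PGF* if $E\otimes_A P$ is acyclic for every injective right module $E$.

The dimensions $\operatorname{Gpd}_A M$ and $\text{PGF-dim}_A M$ are the least lengths of resolutions of $M$ by GP modules and by PGF modules, respectively. We write $\operatorname{spli}A$ for the supremum of the projective dimensions of injective modules, and $\operatorname{silp}A$ for the supremum of the injective dimensions of projective modules.

For a commutative ring $R$ and a group $G$ acting trivially on $R$, put
$$\operatorname{Gcd}_RG=\operatorname{Gpd}_{RG}R,\qquad \widetilde{\operatorname{Gcd}}_RG=\text{PGF-dim}_{RG}R .$$
A *characteristic module* is an $R$-projective $RG$-module $\Lambda$ with $\operatorname{pd}_{RG}\Lambda<\infty$ that admits an $R$-split $RG$-monomorphism $R\to\Lambda$.

**Theorem** (Stergiopoulou [St, Theorem 0.1]). *Let $G$ be a group and $R$ a commutative ring with $\operatorname{spli}R<\infty$. The following are equivalent.*

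- (i) $\widetilde{\operatorname{Gcd}}_RG<\infty$.
- (ii) $\operatorname{Gcd}_RG<\infty$.
- (iii) *There is a characteristic module for $G$ over $R$.*
- (iv) *Every $RG$-module has finite PGF dimension.*
- (v) *Every $RG$-module has finite Gorenstein projective dimension.*
- (vi) $\operatorname{silp}(RG)=\operatorname{spli}(RG)<\infty$.

*In this case $\text{PGF-dim}_{RG}M=\operatorname{Gpd}_{RG}M$ for every $RG$-module $M$.*

### Previous work

The criteria that do not involve PGF modules go back to Bahlekeh, Dembegioti and Talelli [BDT] for $R=\mathbb Z$, and to Emmanouil and Talelli [ET, Theorem 1.7] for $R$ of finite global dimension. Ren [Re, Theorem 2.5] treats Gorenstein regular rings $R$, for which both $\operatorname{spli}R$ and $\operatorname{silp}R$ are finite.

Assuming only $\operatorname{spli}R<\infty$ brings a real difficulty. Already for $G=1$, the Theorem says that this hypothesis forces $\operatorname{silp}R=\operatorname{spli}R$. Dalezios and Emmanouil [DE, Corollary 24] proved this using the theorem of Šaroch and Šťovíček that PGF modules are GP [ŠŠ, Theorem 4.4]. That theorem was obtained within a general theory of Mittag-Leffler and stationary modules, definable classes and continuous direct systems.

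All the later treatments I know keep this dependence. Wang, Li, Hu and Zhu [WLHZ, Theorem 1.2] recover the Dalezios–Emmanouil result by another argument, which also invokes [ŠŠ, Theorem 4.4]. The recent papers [ZD] and [HLZ] quote [DE] and [ŠŠ], respectively, for these facts.

### What is new

The contribution is the proof; the statements are known.

1. **A direct proof of the Šaroch–Šťovíček theorem** (Section 2). Embedding the cokernel of a finite matrix in an injective module shows that a cocycle is a coboundary on any given finite set of basis elements. Only finitely many cocycle equations are needed for this, and that finiteness lets us glue the local solutions. The proof uses no purity, definable classes, Mittag-Leffler modules or cotorsion pairs.

2. **A shorter deduction of the Theorem** (Sections 3 and 4). The proof in [St] constructs characteristic modules twice, once for each dimension. It builds a complete resolution from tensor powers of $\Lambda/R$ [St, Proposition 2.5] and quotes the GP analogue from [ET]. It also imports the theory of PGF dimension from [DE] and the finiteness theorem [Em, Theorem 4.1]. We construct one characteristic module and need none of the rest. The arguments we retain are standard; they are credited and proved in full.

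The second main theorem of [St] follows in a few more lines (Section 5).

## 2. PGF modules are Gorenstein projective

**Proposition 1.** *Let $A$ be a ring and $P$ a complex of projective $A$-modules. Suppose that $E\otimes_AP$ is acyclic for every injective right module $E$. Then $\operatorname{Hom}_A(P,F)$ is acyclic for every flat module $F$. In particular, every PGF module is GP.*

*Proof.* We may assume that all $P_i$ are free. Indeed, if $P_i\oplus P_i'$ is free, then $Q_i=(P_i\oplus P_i')^{(\mathbb N)}$ is free and $P_i\oplus Q_i\cong Q_i$. Add to $P$ the contractible complexes $Q_i\xrightarrow{=}Q_i$, placed in degrees $i$ and $i-1$. This changes neither the hypothesis nor the conclusion.

Regard $P=\bigoplus_iP_i$ as a single free module, with a basis $B$ and an endomorphism $d$ satisfying $d^2=0$. In this proof a *map* is an $A$-linear map $P\to F$. For $X,Y\subseteq B$, say that $Y$ **controls** $X$ if the following holds:

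> For every map $u$ with $ud=0$ on $Y$, there is a map $h$ with $u=hd$ on $X$.

If $Y$ controls $X$, so does every larger set. We must prove that $B$ controls $B$.

**Step 1. Every finite set $S\subseteq B$ is controlled by a finite set $S^*$.**

Choose a finite set $T\subseteq B$ and write
$$dx=\sum_{t\in T}a_{xt}\,t\qquad(x\in S).$$
Let $C$ be the right module with generators $e_x$ for $x\in S$ and relations $\sum_{x}e_xa_{xt}=0$ for $t\in T$. Embed $C$ in an injective right module $E$.

The relations show that $\sum_xe_x\otimes x$ is a cycle of $E\otimes_AP$. By hypothesis it is a boundary, so
$$\sum_{x\in S}e_x\otimes x=\sum_{y\in S^*}c_y\otimes dy$$
for some finite $S^*\subseteq B$ and some $c_y\in E$. Enlarge $S^*$ so that it contains $S\cup T$.

Suppose that $ud=0$ on $S^*$. Applying $1\otimes u$ gives $\sum_xe_x\otimes u(x)=0$ in $E\otimes_AF$. Since $F$ is flat, this sum is already zero in
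$$C\otimes_AF=\operatorname{coker}\bigl((a_{xt})\colon F^T\to F^S\bigr).$$
Thus there are $f_t\in F$ with $u(x)=\sum_ta_{xt}f_t$ for all $x\in S$. Define $h(t)=f_t$ for $t\in T$, and $h=0$ on $B\setminus T$. Then $u=hd$ on $S$.

**Step 2. Gluing.**

Fix such a set $S^*$ for every finite $S$. Call $X\subseteq B$ *closed* if $S^*\subseteq X$ for every finite $S\subseteq X$. The union of a nonempty chain of closed sets is closed. Every $Z\subseteq B$ lies in a least closed set, its *closure*, obtained by iterating
$$Z\longmapsto\bigcup\{S^*:S\subseteq Z\text{ finite}\}$$
countably many times. The closure has cardinality at most $\max(|Z|,\aleph_0)$.

We prove by induction on $|X|$ that *every closed set $X$ controls itself*. The case $X=B$ is the proposition.

Put $\kappa=\max(|X|,\aleph_0)$. We first write $X$ as the union of an increasing chain of sets $X_\alpha\subseteq Y_\alpha\subseteq X_{\alpha+1}$, indexed by $\alpha<\kappa$, such that
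$$X\text{ controls }Y_\alpha\qquad\text{and}\qquad Y_\alpha\text{ controls }X_\alpha. \tag{1}$$

- If $X$ is countable, exhaust it by finite sets $X_\alpha$ with $X_\alpha^*\subseteq X_{\alpha+1}$, and put $Y_\alpha=X_\alpha^*$. Then (1) holds by Step 1, since $Y_\alpha^*\subseteq X$.
- If $X$ is uncountable, write $X=\{x_\beta:\beta<\kappa\}$ and let $X_\alpha=Y_\alpha$ be the closure of $\{x_\beta:\beta<\alpha\}$. This is a closed subset of $X$ of cardinality less than $\kappa$. It controls itself by induction, so (1) holds.

Put $X_\kappa=Y_\kappa=X$. In both cases, for each limit ordinal $\lambda\le\kappa$, the set $Y_\lambda=X_\lambda=\bigcup_{\beta<\lambda}X_\beta$ is closed.

Now let $u$ be a map with $ud=0$ on $X$. We construct maps $h_\alpha$, for $\alpha\le\kappa$, such that
$$h_\alpha d=u\ \text{ on }Y_\alpha,\qquad h_\alpha=h_\beta\ \text{ on }X_\beta\ \text{ for all }\beta<\alpha. \tag{2}$$
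The map $h_0$ exists by (1).

Given $h_\alpha$, use (1) to choose a map $g$ with $gd=u$ on $Y_{\alpha+1}$. Then $(g-h_\alpha)d=0$ on $Y_\alpha$. By (1) again, $g-h_\alpha=vd$ on $X_\alpha$ for some map $v$. Put
$$h_{\alpha+1}=g-vd.$$
This map agrees with $h_\alpha$ on $X_\alpha$, and $h_{\alpha+1}d=gd$ because $d^2=0$. So (2) holds.

At a limit ordinal $\lambda$, let $h_\lambda$ agree with $h_\beta$ on $X_\beta$ for all $\beta<\lambda$, and let it vanish on $B\setminus X_\lambda$. For $x\in X_\lambda$, the finite set $\{x\}^*$ lies in some $X_\beta$ with $\beta<\lambda$. It contains $x$ and every basis element occurring in $dx$. Hence $h_\lambda(dx)=h_\beta(dx)=u(x)$, and (2) holds.

Finally $h_\kappa d=u$ on $X$, so $X$ controls itself. ∎

Step 1 is a variant of the equational criterion for flatness. In Step 2, closing up subsets of a basis is Kaplansky's device [Ka], and successive correction is the idea behind the Mittag-Leffler argument and Eklof's lemma [Ek]. Related reductions to small subcomplexes appear in [BG] and [BGH, Appendix A].

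## 3. Two standard lemmas

We use two elementary facts.

**(F1)** A GP module $N$ embeds in a projective module with GP cokernel, and $\operatorname{Ext}^i_A(N,Q)=0$ for all $i>0$ and all projective $Q$. Both statements are immediate from the definition.

**(F2)** If $N\ne0$ and $\operatorname{pd}_AN=k<\infty$, then $\operatorname{Ext}_A^k(N,Q)\neq0$ for some free $Q$. Indeed, the functor $\operatorname{Ext}_A^k(N,-)$ is nonzero and preserves epimorphisms.

The first lemma is contained in [DE]. Its proof uses a construction of Gedrich and Gruenberg [GG, 4.1], as does [WLHZ].

**Lemma 2.** *Let $A$ be a ring with $A\cong A^{\mathrm{op}}$ and $\operatorname{spli}A=n<\infty$.*

- (a) *Every cycle module of an acyclic complex of projective modules is both PGF and GP. In particular, the two classes coincide.*
- (b) *$\text{PGF-dim}_AM\le n$ for every module $M$.*
- (c) $\operatorname{silp}A=n$.

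*Proof.* (a) Let $P$ be such a complex and $E$ an injective right module. Since $A\cong A^{\mathrm{op}}$, we have $\operatorname{pd}E\le n$. Hence, for every $i$,
$$H_i(E\otimes_AP)=\operatorname{Tor}^A_{n+1}\bigl(E,\operatorname{coker}(P_{i-n}\to P_{i-n-1})\bigr)=0 .$$
So the cycle modules are PGF, and they are GP by Proposition 1.

(b) Put $M^0=M$ and choose exact sequences
$$0\to M^j\to I^j\to M^{j+1}\to0\qquad(j\ge0)$$
with $I^j$ injective. Fix a projective resolution of each $M^j$, with $n$-th syzygy $K^j$. The horseshoe lemma gives exact sequences
$$0\to K^j\to Q^j\to K^{j+1}\to0$$
in which $Q^j$ is an $n$-th syzygy of $I^j$, and hence is projective. Splice these sequences with a projective resolution of $K^0$. By (a), the module $K^0$ is PGF, so $\text{PGF-dim}_AM\le n$.

(c) The module $K^0$ is also GP. For projective $Q$, (F1) gives
$$\operatorname{Ext}_A^{n+1}(M,Q)=\operatorname{Ext}_A^1(K^0,Q)=0.$$
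As $M$ was arbitrary, $\operatorname{silp}A\le n$. For the reverse inequality, apply (F2) to a nonzero injective module of projective dimension $n$. ∎

The second lemma is the Auslander–Buchweitz construction [AB]; see also [Ho, Section 2] and [CFH, Lemma 2.17].

**Lemma 3.** *Let $A$ be any ring. If $\operatorname{Gpd}_AM\le n<\infty$, there is an exact sequence $0\to M\to\Lambda\to L\to0$ with $\operatorname{pd}_A\Lambda\le n$ and $L$ GP.*

*Proof.* We first check that if $0\to N'\to N\to N''\to0$ is exact and $N',N''$ are GP, then $N$ is GP. Choose embeddings $N'\to Q'$ and $N''\to Q''$ as in (F1). The first extends to $N$, because $\operatorname{Ext}_A^1(N'',Q')=0$. We obtain an embedding $N\to Q'\oplus Q''$ whose cokernel is again an extension of two GP modules.

Iterate this, and splice with a projective resolution of $N$. Every cycle module $Z$ of the resulting acyclic complex satisfies $\operatorname{Ext}_A^{>0}(Z,Q)=0$ for all projective $Q$. So $N$ is GP.

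Now induct on $n$. The case $n=0$ is (F1). For $n>0$, take an exact sequence $0\to K\to X\to M\to0$ with $X$ GP and $\operatorname{Gpd}_AK\le n-1$. By induction there is an exact sequence $0\to K\to\Lambda'\to L'\to0$ with $\operatorname{pd}_A\Lambda'\le n-1$ and $L'$ GP.

The pushout $N$ of $X\leftarrow K\to\Lambda'$ contains $X$ and $\Lambda'$, with $N/X\cong L'$ and $N/\Lambda'\cong M$. In particular $N$ is GP. Embed it in a projective module $Q$ with GP cokernel, and take $\Lambda=Q/\Lambda'$ and $L=Q/N$. ∎

## 4. Proof of the Theorem

Both $R$ and $RG$ are isomorphic to their opposite rings, the latter by $g\mapsto g^{-1}$. Since $RG$ is $R$-free, restriction to $R$ preserves projective modules and injective modules. Put $m=\operatorname{spli}R$.

The first two implications use the usual arguments for characteristic modules; compare [ET], [St, Propositions 2.9 and 2.10] and [ZD, Lemma 3.1].

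**(ii) ⇒ (iii).** Lemma 3 gives an exact sequence of $RG$-modules
$$0\to R\to\Lambda\to L\to0$$
with $L$ GP and
$$\operatorname{pd}_{RG}\Lambda\le\operatorname{Gcd}_RG. \tag{3}$$
In particular $\operatorname{pd}_RL<\infty$. Over $R$, the module $L$ is still a cycle module of an acyclic complex of projectives, so it is GP over $R$ by Lemma 2(a). By (F1) and (F2), $L$ is $R$-projective. The sequence therefore splits over $R$, and $\Lambda$ is a characteristic module.

**(iii) ⇒ (vi).** Let $\Lambda$ be a characteristic module and $I$ an injective $RG$-module. Give tensor products over $R$ the diagonal action. The $R$-split monomorphism $R\to\Lambda$ induces an $RG$-monomorphism $I\to\Lambda\otimes_RI$, which splits because $I$ is injective.

The map $g\otimes x\mapsto g\otimes g^{-1}x$ identifies the diagonal module $RG\otimes_RI$ with the module induced from the $R$-module $I$. Hence
$$\operatorname{pd}_{RG}(Q\otimes_RI)\le\operatorname{pd}_RI\le m$$
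for $Q=RG$, and therefore for every projective $RG$-module $Q$.

Take a projective resolution $Q_\bullet\to\Lambda$ of length $\operatorname{pd}_{RG}\Lambda$. It splits over $R$, so $Q_\bullet\otimes_RI$ is a resolution of $\Lambda\otimes_RI$ by modules of projective dimension at most $m$. Thus $\Lambda\otimes_RI$ and its summand $I$ have projective dimension at most $\operatorname{pd}_{RG}\Lambda+m$. This proves
$$\operatorname{spli}(RG)\le\operatorname{pd}_{RG}\Lambda+\operatorname{spli}R<\infty. \tag{4}$$
Lemma 2(c) now gives (vi).

**(vi) ⇒ (iv).** This is Lemma 2(b).

**(iv) ⇒ (i) ⇒ (ii) and (iv) ⇒ (v) ⇒ (ii).** These are immediate, because $\operatorname{Gpd}\le\text{PGF-dim}$ by Proposition 1.

The six conditions are therefore equivalent. When they hold, Lemma 2(a) shows that the PGF and GP modules over $RG$ coincide, and hence so do the two dimensions. ∎

## 5. Two by-products

Write $\operatorname{Ggl.dim}A$ and $\text{PGF-gl.dim}\,A$ for the suprema of $\operatorname{Gpd}_AM$ and $\text{PGF-dim}_AM$ over all modules $M$.

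**Corollary 4** ([St, Theorem 0.2]). *For every commutative ring $R$ and every group $G$,*
$$\max\{\operatorname{Ggl.dim}R,\ \operatorname{Gcd}_RG\}\le\operatorname{Ggl.dim}(RG)\le\operatorname{Gcd}_RG+\operatorname{Ggl.dim}R .$$
*The same holds with $\text{PGF-gl.dim}$ and $\widetilde{\operatorname{Gcd}}$ in place of $\operatorname{Ggl.dim}$ and $\operatorname{Gcd}$.*

*Proof.* For $A=R$ and for $A=RG$ we have, with infinite values allowed,
$$\operatorname{spli}A\le\operatorname{Ggl.dim}A\le\text{PGF-gl.dim}\,A\le\operatorname{spli}A .$$
The first inequality holds because the sequence of Lemma 3 splits when $M$ is injective. The other two follow from Proposition 1 and Lemma 2(b). So the three invariants agree.

An injective $R$-module $J$ is an $R$-summand of the injective $RG$-module $\operatorname{Hom}_R(RG,J)$. Hence $\operatorname{spli}R\le\operatorname{spli}(RG)$, and the lower bounds follow.

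For the upper bounds we may assume that the right-hand side is finite. They then follow from (3), (4) and $\operatorname{Gcd}_RG\le\widetilde{\operatorname{Gcd}}_RG$. ∎

**Remark 5.** The full statement of [ŠŠ, Theorem 4.4] allows $F$ to be any module in the *definable closure* of $A$. This is the smallest class that contains $A$ and is closed under products, direct limits and pure submodules.

Our proof gives this as well. Flatness was used only to know that $C\otimes_AF\to E\otimes_AF$ is injective for an embedding $C\subseteq E$ with $C$ finitely presented. This property holds for $F=A$ and passes to direct limits and pure submodules. It also passes to products, because $C\otimes_A-$ commutes with them.
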